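# On the $L_p$ error of the isotonic estimator under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotonic least squares estimator of an increasing trend when the errors have long memory with Hurst index $H\in(1/2,1)$. Examples are fractional Gaussian noise and non-Gaussian fractional ARIMA processes. The known limit theorems for the $L_p$-error require a Brownian approximation and do not apply here. We determine the limit law for every such $H$. It is Gaussian for $H\le 3/4$ and an integral with respect to the Rosenblatt process for $H>3/4$. We also find the value of $p$ beyond which the boundaries dominate, and we treat the distance to a parametric trend fitted on the same data.

## 1. Introduction

Many time series are modelled as a deterministic trend observed with stationary noise,
$$
Y_i=m(i/n)+\varepsilon_i,\qquad i=1,\dots,n.
$$
In applications such as temperature records, the trend is believed to be increasing and the correlations of the noise are not summable [2]. The standard estimator of $m$ is then the isotonic least squares estimator $\hat m_n$, which has no tuning parameter.

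Its behavior at a fixed point is well understood. When the partial sums of the errors converge to a fractional Brownian motion of index $H$, the rate is $n^{-(1-H)/(2-H)}$. The limit is the slope of the convex minorant of a fractional Brownian motion with parabolic drift. This was shown by Anevski and Hössjer [1] and by Dedecker, Merlevède and Peligrad [5]. Bagchi, Banerjee and Stoev [2] constructed pointwise confidence intervals. Assessing the fit of a whole curve calls for the distribution of a global error, such as $\int_0^1|\hat m_n-m|^p$. To our knowledge, no such result is available under long memory.

For independent observations the $L_p$-error is asymptotically normal. This goes back to [11, 12, 15] for densities and to [7] for regression. Durot [8] proved a general theorem for $p<5/2$, and [9] surveys the subject. These proofs approximate the cumulative process by a Brownian motion or bridge and then use independence of Brownian increments. Under long memory that independence is lost, and we show that asymptotic normality can fail as well.

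We replace independence by a covariance expansion for functionals of fractional Brownian motion. Its leading coefficients measure the response of a functional to a linear drift. For the isotonic estimator they can be computed, because a linear drift only translates the slope of a convex minorant.

Section 2 states the assumptions and Section 3 the limit theorem. Section 4 deals with a fitted parametric trend. All proofs are in Section 5.

## 2. Notation and assumptions

We fix $H\in(1/2,1)$ and put
$$
\alpha=2-2H,\qquad \beta=H(2H-1),\qquad \gamma=\min(1/2,\alpha).
$$
A fractional Brownian motion (fBm) is a continuous centered Gaussian process $B$ on $\mathbb R$ with $B(0)=0$ and $\mathbb E(B(u)-B(v))^2=|u-v|^{2H}$. Let $S_k=\varepsilon_1+\dots+\varepsilon_k$. We assume the following.

**(A1)** $m$ is differentiable on $[0,1]$, and $m'$ is strictly positive and Hölder continuous of some order $s\in(\gamma,1]$.

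**(A2)** The errors are centered and second-order stationary, and $\mathbb ES_k^2=O(k^{2H})$.

**(A3)** There are $\tau>0$, $\nu\in(0,H^2/(2-H))$ and, on a suitable probability space, an fBm $\mathbb B$ such that
$$
\max_{k\le n}|S_k-\tau\mathbb B(k)|=O_P(n^\nu).
$$

Fractional Gaussian noise satisfies (A2) and (A3) trivially. The next lemma covers the usual non-Gaussian models. Approximations of this type are due to Konstantopoulos and Sakhanenko [14], and we include a short proof.

**Lemma 1.** *Let $\varepsilon_i=\sum_{j\ge0}a_je_{i-j}$, where the $e_j$ are i.i.d. with mean zero, variance one and $\mathbb E|e_0|^7<\infty$. Put $d=H-1/2$ and suppose that, for some $a\neq0$,*
$$
\sum_{j\ge0}(a_0+\dots+a_j-aj^d)^2<\infty .
$$
*Then (A2) and (A3) hold. The condition on the coefficients holds for every causal invertible fractional ARIMA process with memory parameter $d$.*

Let $f$ be continuous on an interval $I$, where either $I$ is compact, or $I=\mathbb R$ and $f$ grows faster than linearly. The *slope of $f$ at $x$ over $I$* is the left derivative at $x$ of the greatest convex minorant of $f$ on $I$. It satisfies the switching relation
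$$
\text{slope at }x\ \le a\iff\text{the largest minimizer of }u\mapsto f(u)-au\text{ is }\ge x,\tag{1}
$$
or equivalently
$$
\text{slope at }x=\sup_{u<x}\ \inf_{v\ge x}\frac{f(v)-f(u)}{v-u}.\tag{2}
$$
In particular, adding a $b$-Lipschitz function to $f$ changes the slope by at most $b$.

Let $\Lambda_n$ interpolate linearly the points $(k/n,\,n^{-1}\sum_{i\le k}Y_i)$, $0\le k\le n$. Then $\hat m_n(t)$ is the slope of $\Lambda_n$ at $t$ over $[0,1]$.

## 3. Main results

The pointwise rate and the normalized $L_p$-error are
$$
h=h_n=(\tau n^{H-1})^{1/(2-H)},\qquad
\mathcal J_n=h^{-p}\int_0^1|\hat m_n(t)-m(t)|^p\,dt,\qquad p\ge1.
$$
The fluctuations of $\mathcal J_n$ turn out to be of order
$$
r_n=\begin{cases}h^{1/2},&H<3/4,\\ (h\log(1/h))^{1/2},&H=3/4,\\ h^{2-2H},&H>3/4.\end{cases}
$$
The constants in the limit involve the stationary process $Z$, where $x+Z(x)$ is the slope of $u\mapsto B(u)+u^2/2$ at $x$ over $\mathbb R$.

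**Lemma 2.** *The variable $Z(0)$ is symmetric, has finite moments of all orders and has a continuous density $f_Z$. The constants*
$$
c_1=f_Z(0),\qquad c_p=\tfrac12p(p-1)\,\mathbb E|Z(0)|^{p-2}\quad(p>1)
$$
*are finite and strictly positive. If $H<3/4$, the same is true of*
$$
k_p=\int_{\mathbb R}\operatorname{cov}\big(|Z(0)|^p,|Z(x)|^p\big)\,dx .
$$

For an fBm $W$, write $\dot W_h(t)=(W(t+h)-W(t))/h$. For continuous $w$ we define, as limits in $L_2(\mathbb P)$,
$$
\int_0^1w\,dW=\lim_{h\to0}\int_0^1w\,\dot W_h\,dt,\qquad
\mathcal R(w;W)=\lim_{h\to0}\int_0^1w\,(\dot W_h^2-h^{-\alpha})\,dt.\tag{3}
$$
The second limit is taken only for $H>3/4$. Existence is checked in the proof of Lemma 7. Up to normalization, $\mathcal R(w;W)$ is the integral of $w$ with respect to the Rosenblatt process [6, 21]. It lies in the second Wiener chaos and has variance
$$
2\beta^2\int_0^1\!\!\int_0^1w(t)w(t')|t-t'|^{-2\alpha}\,dt\,dt'.
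$$
For positive $w$ it is therefore not Gaussian.

Finally, put
$$
\varrho(t)=m'(t)^{(1-H)/(2-H)},\qquad
\mu_p=\mathbb E|Z(0)|^p\int_0^1\varrho(t)^p\,dt,\qquad
w_p(t)=c_p\,\varrho(t)^{p-2},
$$
and let $W_n(t)=n^{-H}\mathbb B(nt)$, which is an fBm for every $n$.

**Theorem 3.** *Assume (A1)–(A3) and let $1\le p<p^*$, where*
$$
p^*=\frac{2-H}{1-H}-\gamma .
$$

*(i) If $H<3/4$, then*
$$
r_n^{-1}(\mathcal J_n-\mu_p)\xrightarrow{d}N\Big(0,\ k_p\int_0^1m'(t)^{\frac{2p(1-H)-1}{2-H}}\,dt\Big).
$$

*(ii) If $H=3/4$, then*
$$
r_n^{-1}(\mathcal J_n-\mu_p)\xrightarrow{d}N\Big(0,\ \frac9{16}\int_0^1w_p(t)^2\,dt\Big).
$$

*(iii) If $H>3/4$, then*
$$
r_n^{-1}(\mathcal J_n-\mu_p)=\mathcal R(w_p;W_n)+o_P(1)\xrightarrow{d}\mathcal R(w_p;W).
$$

*For $p>p^*$, the sequence $r_n^{-1}(\mathcal J_n-\mu_p)$ is not tight. If the integral defining $\mathcal J_n$ is restricted to $K_n=[h\log^2n,\,1-h\log^2n]$, then (i)–(iii) hold for every $p\ge1$.*

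Formally setting $H=1/2$ gives the rate $n^{1/6}$ and the threshold $5/2$ of [8]. We always have $p^*>5/2$, so $p=1$ and $p=2$ are covered for all $H$. Since $w_2\equiv1$, the limit in (iii) for $p=2$ does not depend on $m$. We do not treat the untrimmed error at $p=p^*$.

The transition at $3/4$ has a simple explanation. On a window of length $h$, the low frequencies of the noise act as a linear drift in $\Lambda_n$. They shift the normalized error by an amount $b$ of order $h^{1-H}$. The function $b\mapsto\mathbb E|Z(0)+b|^p$ is even, so the effect on $\mathcal J_n$ is of order $h^{2-2H}$. This competes with the order $h^{1/2}$ obtained by averaging over $1/h$ windows.

The same competition separates the central and non-central limit theorems for functions of Hermite rank two [3, 6, 21]. Those theorems do not apply directly, since $Z(0)$ depends on the whole path of $B$ and has no explicit Hermite expansion.

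## 4. Testing a parametric trend

Suppose that $m=m_{\vartheta_0}$ belongs to a family $\{m_\vartheta\}$ indexed by an open subset of $\mathbb R^D$. We assume that $m_\vartheta(t)$ has first and second derivatives in $\vartheta$ which are continuous in $(\vartheta,t)$. Let $\dot m(t)$ be the gradient at $\vartheta_0$. Given an estimator $\hat\vartheta_n$, a natural test statistic is
$$
\hat{\mathcal J}_n=h^{-p}\int_0^1|\hat m_n(t)-m_{\hat\vartheta_n}(t)|^p\,dt .
$$
Durot and Musta [10] obtained the limit of the analogous statistic in the Cox model, with $\hat\vartheta_n$ independent of the isotonic estimator. As in their proof, we view the fitted curve as a small shift of the local error. Convexity in this shift lets us dispense with independence.

**Theorem 4.** *Assume (A1)–(A3) and let $1\le p<p^*$. Suppose that*
$$
y_n=\frac{\hat\vartheta_n-\vartheta_0}{h\,r_n^{1/2}}=O_P(1).
$$
*Then*
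$$
r_n^{-1}(\hat{\mathcal J}_n-\mathcal J_n)=\int_0^1w_p\,(y_n^\top\dot m)^2\,dt-2\cdot\mathbf 1_{\{H>3/4\}}\;y_n^\top\!\int_0^1w_p\,\dot m\,dW_n+o_P(1).
$$

The usual parametric rate in this model is $n^{H-1}$. For $H\le3/4$ it is $o(hr_n^{1/2})$, so estimating $\vartheta_0$ at that rate leaves the limit of Theorem 3 unchanged. For $H>3/4$ we have $hr_n^{1/2}=\tau n^{H-1}$, and the estimator contributes to the limit.

As an example, let $m_\vartheta=\vartheta^\top\dot m$, where $\dot m$ is continuously differentiable and $\Sigma=\int_0^1\dot m\dot m^\top dt$ is invertible. Let $\hat\vartheta_n$ be the least squares estimator. Since $\nu<H$, summation by parts and (A3) give
$$
\hat\vartheta_n-\vartheta_0=\tau n^{H-1}\Big(\Sigma^{-1}\int_0^1\dot m\,dW_n+o_P(1)\Big).
$$
For $p=2$ and $H>3/4$ we obtain
$$
r_n^{-1}(\hat{\mathcal J}_n-\mu_2)\xrightarrow{d}\mathcal R(1;W)-\Big(\int_0^1\dot m\,dW\Big)^{\!\top}\Sigma^{-1}\Big(\int_0^1\dot m\,dW\Big),
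$$
which does not depend on $\vartheta_0$. Evaluating $\mu_2$ at $\hat\vartheta_n$ changes it by $O_P(n^{H-1})=o_P(r_n)$. This calibrates the test when $H$ and $\tau$ are known. We do not consider their estimation.

## 5. Auxiliary results and proofs

The letters $C,c$ denote positive constants, and $\lesssim$ denotes an inequality up to such a constant. They may depend on $p$ and on the model, but not on $n$, $T$, $L$ or $x$. For random variables, $\|\cdot\|$ is the norm of $L_2(\mathbb P)$. We put
$$
T=1/h,\qquad \kappa_1=\min(1,\inf m'),\qquad\kappa_2=\max(1,\sup m').
$$

### 5.1. Local functionals of fractional Brownian motion

We begin with a deterministic localization of the slope.

**Lemma 5.** *There is $C_0$ with the following property. Let $A,L\ge1$. Let $f$ be continuous on an interval $I\supset[-L,L]$, with $f(0)=0$ and*
$$
\kappa_1u^2/2-A(1+|u|)\le f(u)\le\kappa_2u^2/2+A(1+|u|).
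$$
*Then the slope of $f$ at $0$ over $[-L,L]$ is at most $C_0A$ in absolute value. If $L\ge C_0A$, it equals the slope over $I$.*

*Proof.* Let $\underline f$ be the minorant on $[-L,L]$ and let $y=\min(A,L)$. We have $\min_{[-L,L]}f\ge-CAy$ and $f(\pm y)\le CAy$. Hence every subgradient $z$ of $\underline f$ at $0$ satisfies $|z|\le C_1A$, for some constant $C_1$.

Take $C_0=\max\{1,C_1,2(C_1+2)/\kappa_1\}$. Since $\underline f(0)\le0$, for $|u|\ge C_0A$ we have
$$
\underline f(0)+zu\le C_1A|u|\le f(u).
$$
If $L\ge C_0A$, every supporting line of $\underline f$ at $0$ therefore lies below $f$ on all of $I$. The minorant on $I$ lies between these lines and $\underline f$ on $[-L,L]$. So the two minorants have the same subgradients at $0$. ∎

Let $B$ be an fBm and $\kappa\in[\kappa_1,\kappa_2]$. Write $Z_\kappa^L$ and $Z_\kappa$ for the slopes of $B(u)+\kappa u^2/2$ at $0$ over $[-L,L]$ and over $\mathbb R$. The variable $A=1\vee\sup_u|B(u)|/(1+|u|)$ is finite because $H<1$. Lemma 5 and Fernique's theorem give
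$$
|Z_\kappa^L|\le C_0A,\qquad Z_\kappa^L=Z_\kappa\ \text{ if }L\ge C_0A,\qquad\mathbb P(A>x)\lesssim e^{-cx^2}.\tag{4}
$$
For a functional $G$ of $B$, let $\theta_xG$ be the same functional of $B(x+\cdot)-B(x)$. Thus $Z(x)=\theta_xZ_1$.

Let $\mathcal H$ be the Gaussian space of $B$. Let $\mathcal H_L$ and $\mathcal F_L$ be the closed subspace and the $\sigma$-field generated by $\{B(u):|u|\le L\}$, and let $P_L$ be the projection on $\mathcal H_L$. We use the chaos expansion
$$
G=\mathbb EG+\sum_{q\ge1}I_q(g_q),
$$
with symmetric kernels $g_q\in\mathcal H^{\otimes q}$ and $\mathbb E[I_q(g)I_q(g')]=q!\langle g,g'\rangle$. Conditioning on $\mathcal F_L$ acts on the kernels as $P_L^{\otimes q}$, and $\theta_x$ acts as $\theta_x^{\otimes q}$.

For step functions $f,g$, write $B(f)=\int f\,dB$ and $\hat f(\lambda)=\int f(u)e^{i\lambda u}du$. Then
$$
\mathbb E[B(f)B(g)]=\beta\iint f(u)g(v)|u-v|^{-\alpha}\,du\,dv=\int\hat f\,\overline{\hat g}\,d\mu,
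$$
where $\mu(d\lambda)$ is a positive multiple of $|\lambda|^{1-2H}d\lambda$. By Parseval's identity, the Cauchy–Schwarz inequality and $|\lambda|^{2H-1}\le1+\lambda^2$,
$$
\Big|\int f\psi\Big|\lesssim\|B(f)\|\,\big(\|\psi\|_{L_2(\mathbb R)}+\|\psi'\|_{L_2(\mathbb R)}\big),\qquad\psi\in C^1_c(\mathbb R).\tag{5}
$$
Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. If $f$ is supported in $[-L,L]$ with $L\geq 1$, applying (5) to $\psi\chi(\cdot/L)$ gives
$$
\Big|\int f\psi\Big|\lesssim L^{1/2}\|B(f)\|\sup_{[-2L,2L]}(|\psi|+|\psi'|).\tag{6}
$$
Taking $\psi=1$ shows that there is a unique $\xi_L\in\mathcal H_L$ such that
$$
\mathbb E[\xi_LB(u)]=u\quad(|u|\le L),\qquad\text{and}\qquad\|\xi_L\|^2\lesssim L.
$$
Since $P_L\xi_{2L}=\xi_L$, both $\xi_L$ and $\xi_L^2-\|\xi_L\|^2$ are martingales along $L=1,2,4,\dots$.

For such dyadic $L$, put $G_{(1)}=\mathbb E[G|\mathcal F_1]$ and $G_{(2L)}=\mathbb E[G|\mathcal F_{2L}]-\mathbb E[G|\mathcal F_L]$. Let $\mathcal D$ be the space of square integrable functionals with
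$$
\|G\|_*=\sum_LL^3\|G_{(L)}\|<\infty .
$$
By the martingale property, the limits
$$
\ell_1(G)=\lim_L\mathbb E[G\xi_L],\qquad\ell_2(G)=\lim_L\mathbb E\big[G(\xi_L^2-\|\xi_L\|^2)\big]
$$
exist and define bounded linear functionals on $\mathcal D$. Note that $\ell_q$ vanishes on every chaos other than the $q$th, that $\ell_1(B(1))=1$, and that $\ell_2(B(1)^2)=2$.

The next lemma rests on a rank-one approximation of the covariance between distant windows. For windows of fixed length, this approximation is due to Norros and Saksman [17].

**Lemma 6.** *Let $\rho(x)=(1+|x|)^{-\alpha}$. For $G,G'\in\mathcal D$ and $x\in\mathbb R$,*
$$
\begin{aligned}
&\Big|\operatorname{cov}(G,\theta_xG')-\beta\rho(x)\ell_1(G)\ell_1(G')-\tfrac12\beta^2\rho(x)^2\ell_2(G)\ell_2(G')\Big|\\
&\qquad\lesssim\|G\|_*\|G'\|_*\big\{(1+|x|)^{-1-\alpha}+\rho(x)^3\big\}.
\end{aligned}
$$

*Proof.* Let $R_x=P_L\theta_xP_L$, an operator of norm at most one. We claim that, in operator norm,
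$$
\|R_x-\beta\rho(x)\,\xi_L\otimes\xi_L\|\lesssim L^2(1+|x|)^{-1-\alpha},\qquad\|R_x\|\lesssim L\rho(x).\tag{7}
$$
For $|x|<8L$, both bounds follow from $1\lesssim L\rho(x)\lesssim L^2(1+|x|)^{-1-\alpha}$.

Let $|x|\ge8L$ and let $f,g$ be step functions supported in $[-L,L]$. Then
$$
\mathbb E[B(f)\,\theta_xB(g)]-\beta\rho(x)\int f\int g=\beta\iint f(u)g(v)\Psi(u,v)\,du\,dv,
$$
where $\Psi(u,v)=|x+v-u|^{-\alpha}-\rho(x)$. On $[-2L,2L]^2$, the functions $\Psi$, $\partial_u\Psi$, $\partial_v\Psi$ and $\partial_u\partial_v\Psi$ are bounded by $CL|x|^{-1-\alpha}$. Applying (6) in each variable gives the first bound in (7). The second follows from the first.

Suppose now that $G$ and $G'$ are $\mathcal F_L$-measurable. Then
$$
\operatorname{cov}(G,\theta_xG')=\sum_{q\ge1}q!\,\langle g_q,R_x^{\otimes q}g_q'\rangle,\qquad\ell_1(G)=\langle g_1,\xi_L\rangle,\qquad\ell_2(G)=2\langle g_2,\xi_L^{\otimes2}\rangle .
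$$
In the terms $q=1,2$, replace $R_x$ by $\beta\rho(x)\xi_L\otimes\xi_L$. By (7), the error is at most $CL^3(1+|x|)^{-1-\alpha}\|G\|\|G'\|$. The terms $q\ge3$ contribute at most
$$
\|R_x\|^3\|G\|\|G'\|\lesssim L^3\rho(x)^3\|G\|\|G'\|.
$$
For general $G,G'$, apply these bounds to each pair $G_{(L)},G'_{(L')}$ and sum, using $\max(L,L')\le LL'$. ∎

For a continuous path $(G^t)_{t\in[0,1]}$ in $\mathcal D$, define
$$
\mathcal A_T(G)=\int_0^1\theta_{tT}(G^t-\mathbb EG^t)\,dt .
$$

**Lemma 7.** *Suppose that $\ell_1(G^t)=0$ for all $t$.*

*(a) For $T\ge2$ we have $\|\mathcal A_T(G)\|\le Cr_n\sup_t\|G^t\|_*$, with $C$ independent of the path.*

*(b) If $H\le3/4$, then $r_n^{-1}\mathcal A_T(G)\to N(0,\sigma^2)$ in distribution, and its variance tends to $\sigma^2$. Here*
$$
\sigma^2=\int_0^1\!\!\int_{\mathbb R}\operatorname{cov}(G^t,\theta_xG^t)\,dx\,dt\quad(H<3/4),\qquad\sigma^2=\beta^2\int_0^1\ell_2(G^t)^2\,dt\quad(H=3/4).
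$$

*(c) If $H>3/4$, then $\|r_n^{-1}\mathcal A_T(G)-\mathcal R(w;W)\|\to0$, where $w(t)=\ell_2(G^t)/2$ and $W(t)=T^{-H}B(Tt)$.*

*Proof.* (a) Lemma 6 gives $|\operatorname{cov}(G^t,\theta_xG^{t'})|\lesssim\rho(x)^2\sup_t\|G^t\|_*^2$. Moreover $\iint_{[0,1]^2}\rho(T(t-t'))^2\,dt\,dt'\lesssim r_n^2$.

(b) For $H<3/4$ the function $\rho^2$ is integrable. Convergence of the variance follows by substituting $t'=t+x/T$ and using dominated convergence. For $H=3/4$, Lemma 6 gives
$$
\|\mathcal A_T(G)\|^2=\frac{\beta^2}2\iint_{[0,1]^2}\frac{\ell_2(G^t)\ell_2(G^{t'})}{1+T|t-t'|}\,dt\,dt'+O(T^{-1})=r_n^2(\sigma^2+o(1)).
$$

To prove normality, let $\Pi_q$ be the projection on the $q$th chaos. The operators
$$
G\mapsto\mathbb EG+\Pi_1G+\sum_{q=2}^Q\Pi_q\mathbb E[G|\mathcal F_L]
$$
are contractions of $\mathcal D$ and preserve $\ell_1$. As $L,Q\to\infty$ they converge pointwise to the identity, hence uniformly on the compact set $\{G^t\}$. By (a), we may therefore assume that $G^t$ has no chaos above $Q$ and that $g_q^t\in\mathcal H_L^{\otimes q}$ for $2\le q\le Q$.

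We use the fourth moment theorem [18, 19] in the following form. If $I_q(f_q)$, $1\le q\le Q$, are sequences with converging variances, and all contractions $f_q\otimes_jf_q$ with $1\le j<q$ tend to zero in norm, then they converge jointly to independent centered Gaussian variables. Here
$$
f_q=r_n^{-1}T^{-1}\int_0^T\theta_x^{\otimes q}g_q^{x/T}\,dx .
$$
Fix $j$ and $x_1,\dots,x_4\in[0,T]$. Regard $\theta_{x_i}^{\otimes q}g_q^{x_i/T}$ as a Hilbert–Schmidt operator $M_i:\mathcal H^{\otimes j}\to\mathcal H^{\otimes(q-j)}$. Then $\|f_q\otimes_jf_q\|^2$ is the integral over $[0,T]^4$ of
$$
r_n^{-4}T^{-4}\operatorname{tr}(M_1M_2^*M_4M_3^*).
$$
If $\pi_i$ is the projection on $\theta_{x_i}\mathcal H_L$, then $M_i=\pi_i^{\otimes(q-j)}M_i\pi_i^{\otimes j}$. By (7), $\|\pi_i\pi_k\|\le\min\{1,CL\rho(x_i-x_k)\}$. Inserting these projections in the trace bounds it by
$$
C_L\,\rho(x_1-x_2)\rho(x_2-x_4)\rho(x_4-x_3)\rho(x_3-x_1).
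$$
With $\rho_T=\rho\mathbf 1_{[-T,T]}$, Young's inequality gives
$$
\|f_q\otimes_jf_q\|^2\le C_Lr_n^{-4}T^{-3}\int(\rho_T*\rho_T)^2\le C_Lr_n^{-4}T^{-3}\Big(\int\rho_T^{4/3}\Big)^3 .
$$
The last integral is $o(T^{1/3})$ if $H<3/4$ and $O(T^{1/3})$ if $H=3/4$. In both cases the bound tends to zero.

(c) We first check that the limits in (3) exist. The covariance $\mathbb E[\dot W_h(t)\dot W_{h'}(t')]$ is the average of $\beta|t+u-t'-v|^{-\alpha}$ over $(u,v)\in[0,h]\times[0,h']$. For $t\ne t'$ it tends to $\beta|t-t'|^{-\alpha}$. It is also bounded by $C|t-t'|^{-\alpha}$: this is clear if $|t-t'|\ge2\max(h,h')$, and otherwise the average is at most $C\max(h,h')^{-\alpha}$. The covariance of the squares is twice the squared covariance. By dominated convergence both families in (3) are Cauchy, the second one when $2\alpha<1$. The same computation gives the stated variance.

Now both $\ell_1$ and $\ell_2$ vanish at $G^t-w(t)B(1)^2$. By Lemma 6, and since $2\alpha<1$, the average $\mathcal A_T$ of this path has variance $o(T^{-2\alpha})=o(r_n^2)$. Finally,
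$$
\theta_{tT}B(1)=h^{1-H}\dot W_h(t),\tag{8}
$$
so that $r_n^{-1}\mathcal A_T(wB(1)^2)=\int_0^1w\,(\dot W_h^2-h^{-\alpha})\,dt$. The law of $W$ does not depend on $T$, and (c) follows from (3). ∎

It remains to compute $\ell_1$ and $\ell_2$ for functions of the slope. We identify them with derivatives of a mean under a shift. McAuley and Muirhead [16] use the same principle for cluster counts of the Gaussian free field.

**Lemma 8.** *Let $\psi$ be a Borel function of polynomial growth, and put $\varphi(b)=\mathbb E\psi(Z_\kappa+b)$. Then $\psi(Z_\kappa)\in\mathcal D$, the function $\varphi$ extends to an entire function, and*
$$
\ell_1(\psi(Z_\kappa))=\varphi'(0),\qquad\ell_2(\psi(Z_\kappa))=\varphi''(0).
$$
*Moreover, $(\kappa,b)\mapsto|Z_\kappa+b|^p$ is continuous from $[\kappa_1,\kappa_2]\times\mathbb R$ into $\mathcal D$.*

*Proof.* By (4),
$$
\|\psi(Z_\kappa)-\psi(Z_\kappa^L)\|\lesssim e^{-cL^2}.\tag{9}
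$$
Since $Z_\kappa^L$ is $\mathcal F_L$-measurable, this shows that $\psi(Z_\kappa)\in\mathcal D$. For $\psi=|\cdot+b|^p$ the bound (9) is uniform in $\kappa$ and locally uniform in $b$. Together with (4) and $|Z_\kappa^L-Z_{\kappa'}^L|\le L|\kappa-\kappa'|$, this gives continuity in $L_2(\mathbb P)$, and then in $\mathcal D$.

Adding $bu$ to $B(u)$ adds $b$ to $Z_\kappa^L$. By the Cameron–Martin formula,
$$
\varphi_L(b):=\mathbb E\psi(Z_\kappa^L+b)=\mathbb E\big[\psi(Z_\kappa^L)\exp(b\xi_L-b^2\|\xi_L\|^2/2)\big],
$$
and $\xi_L$ may be replaced here by $\xi_{2L}$. The right side is entire in $b$. For complex $b$, the Cauchy–Schwarz inequality and (9) give
$$
|\varphi_{2L}(b)-\varphi_L(b)|\lesssim\exp(-cL^2+C|b|^2L).
$$
Thus $\varphi_L$ converges locally uniformly on $\mathbb C$, and by (4) its limit on $\mathbb R$ is $\varphi$. In particular,
$$
\mathbb E[\psi(Z_\kappa^L)\xi_L]=\varphi_L'(0)\to\varphi'(0),\qquad
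\mathbb E[\psi(Z_\kappa^L)(\xi_L^2-\|\xi_L\|^2)]=\varphi_L''(0)\to\varphi''(0).
$$
By (9), replacing $Z_\kappa^L$ with $Z_\kappa$ does not change these limits. ∎

### 5.2. Proof of Lemma 2

The moments are finite by (4). The left and right derivatives of a convex function differ at countably many points at most. By stationarity and Fubini's theorem, the minorant of $B(u)+u^2/2$ is therefore almost surely differentiable at $0$. Replacing $B(u)$ by $B(-u)$ then shows that $Z(0)$ is symmetric.

Lemma 8 with $\psi=\mathbf 1_{(-\infty,0]}$ shows that $Z(0)$ has an analytic distribution function, hence a continuous density. It follows that $c_p$ is finite, and differentiation gives
$$
\frac{d^2}{db^2}\,\mathbb E|Z(0)+b|^p\Big|_{b=0}=2c_p.\tag{10}
$$

Positivity of $c_p$ is clear for $p>1$. For $p=1$, let $\Gamma(u)=\int_0^u\chi$. By (5) there is $\xi\in\mathcal H$ with $\mathbb E[\xi B(u)]=\Gamma(u)$ for all $u$. The Gaussian variable $N=\xi/\|\xi\|^2$ is independent of $B^\circ=B-N\Gamma$. Let $z(y)$ be the slope of $B^\circ(u)+y\Gamma(u)+u^2/2$ at $0$, so that $Z(0)=z(N)$. The function $z$ is $1$-Lipschitz. Taking $u=-1$ in (2), we get for $y>0$
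$$
z(y)\ge\inf_{v\ge0}\frac{y+v^2/2}{v+1}-C(B^\circ),
$$
where $C(B^\circ)$ is almost surely finite. Hence $z(y)\to\infty$ as $y\to\infty$. Taking $v=1$ in (2) shows in the same way that $z(y)\to-\infty$ as $y\to-\infty$.

So $z$ has a smallest zero $y_0$, which depends only on $B^\circ$, and
$$
\mathbb P(|Z(0)|\le x)\ge\mathbb P(|N-y_0|\le x).
$$
Divide by $2x$ and let $x\downarrow0$. Fatou's lemma gives $f_Z(0)\ge\mathbb Ef_N(y_0)>0$, where $f_N$ is the density of $N$.

Now let $H<3/4$ and $G=|Z(0)|^p$. By symmetry, Lemma 8 and (10), we have $\ell_1(G)=0$ and $\ell_2(G)=2c_p$. Lemmas 6 and 7(b) show that $k_p$ is finite and that $k_p=\lim T\|\mathcal A_T(G)\|^2$.

To bound this limit from below, embed $\mathcal H^{\otimes2}$ isometrically in $L_2(\mu\otimes\mu)$ by the Fourier transform. By (6), for $|\lambda|\le1$ the map $B(f)\mapsto\hat f(\lambda)$ extends to a functional on $\mathcal H_L$ of norm at most $CL^{1/2}$. It is norm-continuous in $\lambda$ and equals $\langle\cdot,\xi_L\rangle$ at $\lambda=0$. Hence the transform of the second kernel of $G_{(L)}$ is continuous on $[-1,1]^2$ and bounded there by $CL\|G_{(L)}\|$.

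Summing over $L$, the transform $\hat g_2$ of the second kernel of $G$ is continuous on $[-1,1]^2$, with $\hat g_2(0,0)=c_p$. So $|\hat g_2|\ge c_p/2$ on some square $[-\eta,\eta]^2$. Keeping only the second chaos,
$$
\begin{aligned}
\|\mathcal A_T(G)\|^2&\ge2\iint|\hat g_2(\lambda_1,\lambda_2)|^2\Big|\int_0^1e^{iTt(\lambda_1+\lambda_2)}dt\Big|^2\mu(d\lambda_1)\mu(d\lambda_2)\\
&\ge c\,(\mu\otimes\mu)\big\{|\lambda_1|,|\lambda_2|\le\eta,\ |\lambda_1+\lambda_2|\le1/T\big\}\ge c/T
\end{aligned}
$$
for large $T$. Therefore $k_p>0$. ∎

### 5.3. Proof of Theorem 3

From now on $B(x)=T^HW_n(x/T)$, which is an fBm. Let $\Lambda(t)=\int_0^tm$ and
$$
\tilde\Lambda_n(t)=\Lambda(t)+\tau n^{-1}\mathbb B(nt)=\Lambda(t)+h^2B(t/h).
$$
Let $\tilde m_n$ be the slope of $\tilde\Lambda_n$ over $[0,1]$. Let $\hat U_n(a)$ and $\tilde U_n(a)$ be the largest minimizers over $[0,1]$ of $\Lambda_n(t)-at$ and $\tilde\Lambda_n(t)-at$.

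To compare $\hat U_n$ with $\tilde U_n$, we need near-minimizers to be close to the minimizer. For Brownian motion this is provided by Proposition 1 of [7]. We argue instead by adding an independent copy of the process, a device familiar from the study of near-maxima of Gaussian fields [4].

**Lemma 9.** *For $\delta\in(0,1]$, let $\Delta(a)$ be the largest distance from $\tilde U_n(a)$ to a point of $[0,1]$ at which $\tilde\Lambda_n(t)-at$ is within $2\delta h^2$ of its minimum. Then $\mathbb E\Delta(a)\lesssim h\,\delta^{1/(2H)}$, uniformly in $a\in\mathbb R$ and $\delta$.*

*Proof.* The function
$$
\phi(\sigma)=\mathbb E\max_{t\in[0,1]}\{at-\Lambda(t)-\sigma h^2B(t/h)\}
$$
is convex, and $\phi(\sigma)\ge\phi(0)$. Let $t_a$ maximize $at-\Lambda(t)$ over $[0,1]$. Then
$$
at-\Lambda(t)\le\phi(0)-\kappa_1(t-t_a)^2/2.
$$
Since $B$ is centered and has stationary increments,
$$
\phi(2)-\phi(0)\le h^2\,\mathbb E\sup_u\{2|B(u)|-\kappa_1u^2/2\}\lesssim h^2 .
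$$
By convexity, for $0\le y\le1$,
$$
\phi\big(\sqrt{1+y^2}\big)-\phi(1)\le\big(\sqrt{1+y^2}-1\big)(\phi(2)-\phi(1))\lesssim y^2h^2.\tag{11}
$$

Let $B'$ be an independent copy of $B$ and put $F(t)=at-\tilde\Lambda_n(t)$. Then
$$
\phi\big(\sqrt{1+y^2}\big)=\mathbb E\max_t\{F(t)-yh^2B'(t/h)\}.
$$
Take $x\ge\delta^{1/(2H)}$ and $y=\delta x^{-H}\le1$, and condition on $B$. Evaluating at $t_1=\tilde U_n(a)$ shows that the conditional expectation of this maximum is at least $\max F$.

If $\Delta(a)>xh$, there is also $t_2$ with $|t_2-t_1|>xh$ and $F(t_2)\ge\max F-2\delta h^2$. Taking the larger of the values at $t_1$ and $t_2$ improves the lower bound by at least
$$
h^2\,\mathbb E(yx^HN_0-2\delta)_+=\delta h^2\,\mathbb E(N_0-2)_+,
$$
where $N_0$ is standard normal. Comparison with (11) gives
$$
\mathbb P(\Delta(a)>xh)\lesssim\delta x^{-2H},\qquad x\ge\delta^{1/(2H)}.
$$
Since $2H>1$, integration over $x$ finishes the proof. ∎

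*Proof of Theorem 3.* Define
$$
\hat\zeta_n=\frac{\hat m_n-m}{h},\qquad\tilde\zeta_n=\frac{\tilde m_n-m}{h},\qquad\zeta_n(t)=\theta_{tT}Z_{m'(t)} .
$$

**Step 1.** We construct an event on which the three processes are localized. The largest oscillation of $\mathbb B$ over unit subintervals of $[0,n]$ is $O_P(\sqrt{\log n})$, and the Riemann sums of $m$ have error $O(1/n)$. Hence (A3) gives $\sup|\Lambda_n-\tilde\Lambda_n|=O_P(n^{\nu-1})$.

The condition on $\nu$ is equivalent to $(1-\nu)(2-H)/(1-H)>2+H$. So for a small $\eta>0$ and $\delta=h^{H(1+2\eta)}$, we have $n^{\nu-1}=o(\delta h^2)$. Let $E_n$ be the event that
$$
\sup_{[0,1]}|\Lambda_n-\tilde\Lambda_n|\le\delta h^2\qquad\text{and}\qquad\sup_{x\in[0,T]}\theta_xA\le\log n .
$$
Since $\theta_xA\le4\,\theta_{\lfloor x\rfloor}A$, a union bound and (4) show that $\mathbb P(E_n)\to1$.

Let $L=\log^2n$ and $t\in K_n$. On $E_n$, the function
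$$
u\mapsto h^{-2}\{\Lambda_n(t+hu)-\Lambda_n(t)-m(t)hu\},\qquad u\in[-t/h,(1-t)/h],
$$
satisfies the assumptions of Lemma 5 with $2\log n$ in place of $A$. Its slope at $0$ is $\hat\zeta_n(t)$. The same holds with $\tilde\Lambda_n$ and $\tilde\zeta_n$. Using also (4), we obtain on $E_n$, for large $n$,
$$
\sup_{K_n}|\hat\zeta_n|+\sup_{K_n}|\tilde\zeta_n|+\sup_{[0,1]}|\zeta_n|\lesssim\log n.\tag{12}
$$
Moreover, for $t\in K_n$, both $\tilde\zeta_n(t)$ and $\zeta_n(t)$ can be computed as slopes over $[-L,L]$. The two functions involved differ by a function with derivative
$$
h^{-1}\{m(t+hu)-m(t)\}-m'(t)u=O(h^sL^2).
$$
By (2), on $E_n$,
$$
\sup_{K_n}|\tilde\zeta_n-\zeta_n|\lesssim h^s\log^4n.\tag{13}
$$

**Step 2.** We replace $\hat\zeta_n$ by $\zeta_n$. On $E_n$, the point $\hat U_n(a)$ minimizes $\tilde\Lambda_n(t)-at$ up to $2\delta h^2$, so $|\hat U_n(a)-\tilde U_n(a)|\le\Delta(a)$. By (12), $\hat m_n$ and $\tilde m_n$ map $K_n$ into $[m(0)-1,m(1)+1]$ for large $n$. The switching relation (1) then gives
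$$
\int_{K_n}|\hat m_n-\tilde m_n|\,dt=\int_{m(0)-1}^{m(1)+1}\!\int_{K_n}\big|\mathbf 1_{\{\hat m_n(t)\le a\}}-\mathbf 1_{\{\tilde m_n(t)\le a\}}\big|\,dt\,da\le\int_{m(0)-1}^{m(1)+1}\Delta(a)\,da .
$$
Lemma 9 and (13) yield
$$
\int_{K_n}|\hat\zeta_n-\zeta_n|\,dt=O_P(h^{1/2+\eta}+h^s\log^4n).
$$
By (12), passing to $p$th powers costs a factor $C\log^{p-1}n$. Also by (12), the integral of $(1+|\zeta_n|)^p$ over $[0,1]\setminus K_n$ is $O_P(h\log^{p+2}n)$. For large $n$ we have $r_n\ge h^\gamma$, and both $1/2+\eta$ and $s$ exceed $\gamma$. Hence, for every $p\ge1$ and uniformly over functions $b$ with $\sup|b|\le1$,
$$
\int_{K_n}|\hat\zeta_n-b|^p\,dt=\int_0^1|\zeta_n-b|^p\,dt+o_P(r_n).\tag{14}
$$

**Step 3.** We show that, for $p<p^*$,
$$
\int_{[0,1]\setminus K_n}(1+|\hat\zeta_n|)^p\,dt=o_P(r_n).\tag{15}
$$
Splitting partial sums into dyadic blocks and using (A2) and $H>1/2$, we get
$$
\Big\|\max_{j\le2^l}|S_j|\Big\|\lesssim\sum_{i=0}^l(2^{l-i}2^{2iH})^{1/2}\lesssim2^{lH}.
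$$
Thus $\Xi=\sup_j|S_j|/j^{H+\eta'}$ is square integrable for every $\eta'\in(0,1-H)$.

Let $t\le hL$ and $k=\lceil nt\rceil$. Since $\hat m_n(t)=\hat m_n(k/n)$, taking $u=0$ in (2) gives
$$
\hat m_n(t)\ge m(0)-\sup_{j\ge k}|S_j|/j\ge m(0)-\Xi\,k^{H+\eta'-1}.
$$
On $E_n$, monotonicity and (12) give $\hat m_n(t)\le\hat m_n(hL)\le m(t)+ChL$. Since $(nh)^{H-1}=h/\tau$, it follows that on $E_n$
$$
\begin{aligned}
\int_0^{hL}(1+|\hat\zeta_n|)^p\,dt&\lesssim hL^{p+1}+\frac{\Xi^p}{nh^p}\sum_{k\le nhL+1}k^{-p(1-H-\eta')}\\
&\lesssim hL^{p+1}+\Xi^p\,n^{p\eta'}\log n\,\Big(\frac1{nh^p}+hL\Big).
\end{aligned}
$$
Now $1/(nh^p)$ is a constant multiple of $h^{\gamma+p^*-p}$. So the bound is $o_P(r_n)$ for small $\eta'$. The right boundary is handled in the same way, with $v=1$ in (2) and with the sums $S_n-S_{n-j}$, which obey the same maximal inequality. This proves (15).

**Step 4.** We identify the limit. Let $G^t=|Z_{m'(t)}|^p$, which is a continuous path in $\mathcal D$ by Lemma 8. By self-similarity,
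$$
(\theta_xZ_\kappa)_{x\in\mathbb R}\stackrel{d}{=}\big(\kappa^{(1-H)/(2-H)}Z(\kappa^{1/(2-H)}x)\big)_{x\in\mathbb R}.
$$
Together with symmetry, Lemma 8 and (10), this gives
$$
\int_0^1\mathbb EG^t\,dt=\mu_p,\qquad\ell_1(G^t)=0,\qquad\ell_2(G^t)=2w_p(t).
$$
For $H<3/4$ it also gives
$$
\int_{\mathbb R}\operatorname{cov}(G^t,\theta_xG^t)\,dx=k_p\,m'(t)^{\frac{2p(1-H)-1}{2-H}}.
$$
By (14) with $b=0$,
$$
\int_{K_n}|\hat\zeta_n|^p\,dt-\mu_p=\mathcal A_T(G)+o_P(r_n).
$$
Lemma 7 now proves (i)–(iii) for the trimmed error and all $p\ge1$. In (ii) we use $4\beta^2=9/16$. By (15), the same limits hold for $\mathcal J_n$ when $p<p^*$.

**Step 5.** Let $p>p^*$. By (A2) and (A3), $\varepsilon_1$ is centered and not degenerate, so $\mathbb P(\varepsilon_1<-2c)>0$ for some $c>0$. We have $\hat m_n\le Y_1$ on $(0,1/n]$. On the event $\{\varepsilon_1<-2c\}$ and for large $n$, it follows that
$$
\mathcal J_n-\mu_p\ge\Big(\int_{K_n}|\hat\zeta_n|^p\,dt-\mu_p\Big)+\frac{c^p}{nh^p}.
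$$
The first term is $O_P(r_n)$ by Step 4, whereas $1/(nh^pr_n)\to\infty$. Hence $r_n^{-1}(\mathcal J_n-\mu_p)$ is not tight. ∎

### 5.4. Proof of Theorem 4

For $y\in\mathbb R^D$, put
$$
b_n(t)=r_n^{1/2}y^\top\dot m(t),\qquad\mathcal J_n(y)=\int_0^1|\hat\zeta_n-b_n|^p\,dt .
$$
First fix $y$. The function $\varphi_t(b)=\mathbb E|\varrho(t)Z(0)+b|^p$ is even and smooth. By (10), uniformly in $t$ as $b\to0$,
$$
\varphi_t(b)-\varphi_t(0)=w_p(t)b^2+O(b^4),\qquad\varphi_t'(b)=2w_p(t)b+O(|b|^3).
$$
Define
$$
G_n^t=|Z_{m'(t)}-b_n(t)|^p-|Z_{m'(t)}|^p+\varphi_t'(b_n(t))\,B(1).
$$
By Lemma 8, $\ell_1(G_n^t)=0$ and $\sup_t\|G_n^t\|_*\to0$. Lemma 7(a) gives $\mathcal A_T(G_n)=o_P(r_n)$. Combining this with (14), (15) and (8),
$$
\begin{aligned}
\mathcal J_n(y)-\mathcal J_n&=\int_0^1\{\varphi_t(b_n(t))-\varphi_t(0)\}\,dt-\int_0^1\varphi_t'(b_n(t))\,\theta_{tT}B(1)\,dt+o_P(r_n)\\
&=r_n\int_0^1w_p\,(y^\top\dot m)^2\,dt-2r_n^{1/2}h^{1-H}\,y^\top\!\int_0^1w_p\,\dot m\,dW_n+o_P(r_n).
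\end{aligned}
$$
In the second line we used (3), the bound $\|\int_0^1f\,\dot W_h\,dt\|\lesssim\sup|f|$, and $h^{1-H}\lesssim r_n^{1/2}$.

The ratio $h^{1-H}/r_n^{1/2}$ equals one for $H>3/4$ and tends to zero otherwise. Therefore the convex functions
$$
y\mapsto r_n^{-1}\{\mathcal J_n(y)-\mathcal J_n\}+2\cdot\mathbf 1_{\{H>3/4\}}\;y^\top\!\int_0^1w_p\,\dot m\,dW_n
$$
converge pointwise in probability to $\int_0^1w_p(y^\top\dot m)^2\,dt$. Random convex functions that converge pointwise in probability to a deterministic function do so uniformly on compact sets [20]. We may thus substitute $y=y_n$.

Finally, Taylor's formula gives, uniformly on $[0,1]$,
$$
h^{-1}(m_{\hat\vartheta_n}-m)=r_n^{1/2}y_n^\top\dot m+O_P(hr_n).
$$
Since $\mathcal J_n(y_n)=O_P(1)$, Minkowski's inequality shows that $\hat{\mathcal J}_n=\mathcal J_n(y_n)+o_P(r_n)$. ∎

### 5.5. Proof of Lemma 1

Fix $k\ge1$ and let $x_j=(k-j)_+^d-(-j)_+^d$. We can write
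$$
S_k=a\sum_{j\in\mathbb Z}x_je_j+X_k-X_0,\qquad X_k=\sum_{j\ge0}(a_0+\dots+a_j-aj^d)\,e_{k-j}.
$$
The sequence $X$ is stationary, and it has a finite seventh moment by Rosenthal's inequality. Hence $\max_{k\le n}|X_k|=O_P(n^{1/7})$. Since $\sum_jx_j^2\lesssim k^{2H}$, (A2) follows.

By the theorem of Komlós, Major and Tusnády [13], the first $j$ terms of a standardized i.i.d. sequence with finite seventh moment sum to a Brownian motion at time $j$, up to $o(j^{1/7})$ almost surely, on a suitable space. Apply it to the positive and the nonpositive indices. We obtain a two-sided Brownian motion $V$ and variables $D_j$ with
$$
e_j=V(j)-V(j-1)+D_j-D_{j-1},\qquad\Xi'=\sup_j\frac{|D_j|}{(1+|j|)^{1/7}}<\infty\quad\text{a.s.}
$$
The total variation of $(x_j)$ is at most $2k^d$. Also $x_j=0$ for $j\ge k$, and $|x_j-x_{j+1}|\lesssim k|j|^{d-2}$ for $j<-k$. Since $x_jD_j\to0$ as $j\to-\infty$, summation by parts gives
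$$
\Big|\sum_jx_j(D_j-D_{j-1})\Big|\le\sum_j|x_j-x_{j+1}||D_j|\lesssim\Xi'\,k^{d+1/7}.
$$
Next,
$$
\sum_jx_j\{V(j)-V(j-1)\}=\int\{(k-u)_+^d-(-u)_+^d\}\,dV(u)+X_k'-X_0',
$$
where $X_k'=\int\{(k-\lceil u\rceil)_+^d-(k-u)_+^d\}\,dV(u)$ is a stationary Gaussian sequence. So $\max_{k\le n}|X'_k|=O_P(\sqrt{\log n})$. The displayed integral is the Mandelbrot–Van Ness representation of a multiple of an fBm.

Thus the approximation in (A3) holds with $\nu=d+1/7$. The inequality $\nu<H^2/(2-H)$ is equivalent to $28H^2-33H+10>0$, which holds because the discriminant is negative.

For a fractional ARIMA process, $\sum_ja_jz^j=\phi(z)(1-z)^{-d}$, where $\phi$ is analytic near the closed unit disc and $\phi(1)\ne0$. Write $\phi(z)=\phi(1)+(1-z)\phi_1(z)$. The sums $a_0+\dots+a_j$ have generating function
$$
\phi(1)(1-z)^{-1-d}+\phi_1(z)(1-z)^{-d}.
$$
The first term has coefficients $aj^d+O(j^{d-1})$ with $a\ne0$, and the second has square summable coefficients. Since $d<1/2$, the condition of the lemma holds. ∎

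## References

[1] D. Anevski and O. Hössjer. A general asymptotic scheme for inference under order restrictions. *Ann. Statist.* 34 (2006), 1874–1930.

[2] P. Bagchi, M. Banerjee and S. A. Stoev. Inference for monotone functions under short- and long-range dependence: confidence intervals and new universal limits. *J. Amer. Statist. Assoc.* 111 (2016), 1634–1647.

[3] P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13 (1983), 425–441.

[4] S. Chatterjee. *Superconcentration and Related Topics.* Springer, 2014.

[5] J. Dedecker, F. Merlevède and M. Peligrad. Invariance principles for linear processes with application to isotonic regression. *Bernoulli* 17 (2011), 88–113.

[6] R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* 50 (1979), 27–52.

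[7] C. Durot. Sharp asymptotics for isotonic regression. *Probab. Theory Related Fields* 122 (2002), 222–240.

[8] C. Durot. On the $L_p$-error of monotonicity constrained estimators. *Ann. Statist.* 35 (2007), 1080–1104.

[9] C. Durot and H. P. Lopuhaä. Limit theory in monotone function estimation. *Statist. Sci.* 33 (2018), 547–567.

[10] C. Durot and E. Musta. On the $L_p$ error of the Grenander-type estimator in the Cox model. arXiv preprint, 2019.

[11] P. Groeneboom. Estimating a monotone density. In *Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer*, Vol. II (1985), 539–555.

[12] P. Groeneboom, G. Hooghiemstra and H. P. Lopuhaä. Asymptotic normality of the $L_1$ error of the Grenander estimator. *Ann. Statist.* 27 (1999), 1316–1347.

[13] J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. II. *Z. Wahrsch. Verw. Gebiete* 34 (1976), 33–58.

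[14] T. Konstantopoulos and A. Sakhanenko. Convergence and convergence rate to fractional Brownian motion for weighted random sums. *Sib. Èlektron. Mat. Izv.* 1 (2004), 47–63.

[15] V. N. Kulikov and H. P. Lopuhaä. Asymptotic normality of the $L_k$-error of the Grenander estimator. *Ann. Statist.* 33 (2005), 2228–2255.

[16] M. McAuley and S. Muirhead. Limit theorems for the number of sign and level-set clusters of the Gaussian free field. arXiv:2501.14707, 2025.

[17] I. Norros and E. Saksman. Local independence of fractional Brownian motion. *Stochastic Process. Appl.* 119 (2009), 3155–3172.

[18] D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33 (2005), 177–193.

[19] G. Peccati and C. A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In *Séminaire de Probabilités XXXVIII* (2005), 247–262.

[20] D. Pollard. Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7 (1991), 186–199.

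[21] M. S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* 31 (1975), 287–302.
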